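\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{maintheorem}[theorem]{Main Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\renewcommand{\P}{\mathbb{P}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Add}{\mathrm{Add}}
\newcommand{\ZFC}{\mathrm{ZFC}}
\newcommand{\restr}{\mathbin{\upharpoonright}}

\title[The least weakly compact cardinal]{A short proof that the least weakly compact cardinal can be unfoldable, weakly measurable and nearly $\theta$-supercompact}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof, from the original hypotheses, of the theorem of Cody, Gitik, Hamkins and Schanker on how large the least weakly compact cardinal can be. Weak compactness is destroyed by a Cohen set whose initial segments are remembered only modulo finite changes. One iteration then serves for all the large cardinal properties, and no preliminary forcing is needed.
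\end{abstract}

\maketitle

\section{Introduction}

This article gives a simpler proof of the main theorem of Cody, Gitik, Hamkins and Schanker \cite{CGHS}, by which the least weakly compact cardinal can be unfoldable, weakly measurable and nearly $\theta$-supercompact for a prescribed $\theta$. We prove it in the following form.

\begin{maintheorem}\label{main}
Let $\kappa\leq\theta$ be cardinals with $\theta^{<\kappa}=\theta$, and assume one or more of the following:
\begin{enumerate}
\item[(a)] $\kappa$ is strongly unfoldable;
\item[(b)] $\kappa$ is nearly $\theta$-supercompact;
\item[(c)] $\kappa$ is $\theta$-supercompact.
\end{enumerate}
Then $\kappa$ is the least weakly compact cardinal in a forcing extension that preserves the cardinals in $[\kappa,\theta^{++}]$. In this extension, $\kappa$ is unfoldable if \textup{(a)} was assumed; nearly $\theta$-supercompact if \textup{(b)} or \textup{(c)} was assumed; and weakly measurable and $\theta^+$-nearly $\theta$-supercompact if \textup{(c)} was assumed. When \textup{(a)} is not assumed, the forcing is a set and preserves all cardinals from $\kappa$ upward.
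\end{maintheorem}

This contains the five theorems that make up the main theorem of \cite{CGHS}. For $\theta=\kappa$, hypothesis (c) says that $\kappa$ is measurable, and the cases (a), (c) and (a)+(c) are theorems 4, 5 and 6 there. Case (b) is theorem 7. The general case (a)+(c) gives theorem 8, where $\theta$ is arbitrary, because a $\theta$-supercompact cardinal is $\theta^{<\kappa}$-supercompact. As in \cite{CGHS}, case (a) may involve class forcing. We do not treat the further, global results of that paper.

The original proof rests on Kunen's forcing \cite{Kunen} to add a homogeneous Souslin tree. There one must keep track of automorphisms, seal antichains, and identify a two-step iteration with Cohen forcing. The five cases are then proved separately. Between them, they use preliminary forcing of the GCH, fast function forcing, two indestructibility theorems, and the equivalence of strong unfoldability with superunfoldability.

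None of these tools is needed here. In section \ref{sec.tree} we replace Kunen's forcing by binary sequences, ordered by extension modulo finite. In section \ref{sec.iteration} we define one iteration and prove one lifting lemma for all the cases. Sections \ref{sec.unf} and \ref{sec.sc} apply that lemma without ever counting the dense sets of the target model, which is why the GCH plays no part.

The overall plan is still that of \cite{CGHS}: destroy weak compactness below $\kappa$, add many Cohen subsets to $\kappa$, and use a spare one for stage $\kappa$ of the image iteration. The idea of absorbing the destruction into Cohen forcing is Kunen's; see \cite{LRZ} for a survey of its variants. The poset of section \ref{sec.tree} is a pared-down form of the known forcing to add a nontrivial coherent family of functions, for which see Bergfalk and Lambie-Hanson \cite{BL}. The iteration is a variant of Hamkins's lottery preparation \cite{Lottery}. Other borrowed techniques are credited where they occur.

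\section{How to destroy weak compactness with part of a Cohen set}\label{sec.tree}

We need a forcing that destroys weak compactness and whose generic filter can be read off from a Cohen set. An Aronszajn tree is enough for this, and it need not be shown to be Souslin.

Consider the game on a poset in which, in each round $\beta<\nu$, the first player plays a lower bound of all earlier moves (the trivial condition in round $0$) and the second player strengthens it. For regular $\nu$, the poset is \emph{$\nu$-strategically closed} if the first player has a strategy that always provides a legal move. In such a poset, the intersection of fewer than $\nu$ dense open sets is dense, and so no sequences of ordinals of length less than $\nu$ are added. As usual, $\Add(\gamma,\alpha)$ consists of the partial functions from $\alpha\times\gamma$ to $2$ of size less than $\gamma$.

For binary sequences, let $|s|$ be the length of $s$, and write $s=^*t$ if $s$ and $t$ have the same length and differ in finitely many places. Let $\K_\gamma$ be the set $2^{<\gamma}$ with the preorder
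\[
t\leq s\quad\Longleftrightarrow\quad |t|\geq|s|\ \text{ and }\ t\restr|s|=^*s.
\]
If $t\leq s$, then a finite change turns $t$ into an equivalent condition that literally extends $s$. We call this \emph{correcting} $t$ to $s$.

\begin{lemma}\label{tree}
Let $\gamma$ be inaccessible.
\begin{enumerate}
\item $\K_\gamma$ is $\gamma$-strategically closed.
\item If $c:\gamma\to2$ is Cohen generic, then $\{s\in2^{<\gamma}\mid s=^*c\restr|s|\}$ is a generic filter on $\K_\gamma$.
\item $\K_\gamma$ forces that $\gamma$ is not weakly compact.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1), the first player keeps her own moves increasing under inclusion. In a successor round she corrects her opponent's last move to her own last move, and in a limit round she plays the union of her moves.

For (2), the displayed set is clearly a filter. If $D$ is dense in $\K_\gamma$, then by correcting we see that the finite modifications of members of $D$ are dense in $(2^{<\gamma},\supseteq)$. One of them is an initial segment of $c$, and so the filter meets $D$.

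For (3), a generic filter $T$ is closed under initial segments and has members of every length below $\gamma$. Since $\gamma$ remains inaccessible, $(T,\subseteq)$ is a $\gamma$-tree. Since $T$ is a filter, any two nodes on the same level are equal modulo finite.

Suppose that $s_0$ forces that $\dot b:\gamma\to2$ is a branch through $T$. Given $s_n$, choose a longer condition below it that decides $\dot b\restr|s_n|$, and correct it to obtain $s_{n+1}\supsetneq s_n$. Let $s=\bigcup_n s_n$, and let $b$ be the union of the decided values. Let $s'$ result from flipping the bit of $s$ at each position $|s_n|$. Only finitely many of the flips lie below any one $|s_n|$, so both $s$ and $s'$ are lower bounds of all the $s_n$. Each of them therefore forces $b\in T$, and so $s=^*b=^*s'$. But $s$ and $s'$ differ in infinitely many places. Thus $T$ is a $\gamma$-Aronszajn tree.
\end{proof}

\section{How to leave no weakly compact cardinal below $\kappa$}\label{sec.iteration}

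Fix a Mahlo cardinal $\kappa$ and a cardinal $\theta\geq\kappa$ with $\theta^{<\kappa}=\theta$. Fix also a function $f:\kappa\to\kappa$ with $f(\gamma)\geq\gamma$ for all $\gamma$. Later we shall require only that $f$ be large enough.

We use the following standard facts; see \cite{Cummings}, and \cite{Reitz} for class iterations. Suppose that an Easton-support iteration acts only at certain Mahlo cardinals, its \emph{stages}. Suppose that the forcing at each stage $\gamma$ is $\gamma$-strategically closed, and that the iteration through $\gamma$ has size less than the next stage. Then the iteration below a stage $\gamma$ is $\gamma$-c.c.\ and keeps $\gamma$ inaccessible. The remainder after stage $\gamma$ is $\nu$-strategically closed, where $\nu$ is the next stage. If the iteration runs through all the ordinals, it preserves $\ZFC$. We also use the L\'evy--Solovay fact that forcing of size less than $\gamma$ cannot make $\gamma$ weakly compact.

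Define an Easton-support iteration $\P$ of length $\kappa$ as follows. By recursion, $\gamma$ is a stage if it is Mahlo in $V$ and $f(\beta)<\gamma$ for all stages $\beta<\gamma$. Call a poset in $V[G_\gamma]$ \emph{allowed} at stage $\gamma$ if
\begin{itemize}
\item it is $\gamma$-strategically closed,
\item its rank is less than the least inaccessible above $f(\gamma)$, and
\item it forces that no cardinal in $[\gamma,f(\gamma)]$ is weakly compact.
\end{itemize}
For example, $\Add(\gamma,f(\gamma))\times\K_\gamma$ is allowed. The first factor leaves no inaccessible in $(\gamma,f(\gamma)]$ and does not change $\K_\gamma$, so lemma \ref{tree} applies after it. At stage $\gamma$ we force with the \emph{lottery sum} of the allowed posets, that is, their disjoint union with a new trivial condition. A generic filter chooses one allowed poset and is generic for it. The sum is $\gamma$-strategically closed, since the first player can follow the strategy of whichever summand is entered.

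The next stage after $\gamma$, being Mahlo, exceeds the least inaccessible above $f(\gamma)$. So the facts above apply, with $\kappa$ regarded as a final stage. In particular, $\P\subseteq V_\kappa$ is $\kappa$-c.c.\ and keeps $\kappa$ inaccessible. Let $G*g$ be $V$-generic for the $\kappa^+$-c.c.\ forcing
\[
\P*\Add(\kappa,\theta^{++}).
\]

\begin{lemma}\label{least}
In $V[G][g]$ no cardinal below $\kappa$ is weakly compact.
\end{lemma}

\begin{proof}
Such a cardinal would be Mahlo in $V$, and so would lie in $[\gamma,f(\gamma)]$ for some stage $\gamma$. It is not weakly compact after stage $\gamma$, and the remaining forcing adds no subsets to it.
\end{proof}

We view $g$ as a function on $\theta^{++}\times\kappa$, and write $g\restr\alpha$ for its restriction to $\alpha\times\kappa$. Let $T\subseteq\K_\kappa$ be the filter that lemma \ref{tree} extracts from the Cohen set at coordinate $\theta^+$. Permuting the coordinates of $g$ by a permutation in $V$ changes neither its genericity nor the extension. Thus, given names that involve only $\mu\leq\theta^+$ coordinates, we may assume that these are the first $\mu$.

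From now on, an \emph{embedding} is an elementary map $j:M\to N$ with critical point $\kappa$ between transitive models of $\ZFC^-$, where $V_\kappa\in M$ and $M^{<\kappa}\subseteq M$. We allow $M=V$. The theory $\ZFC^-$ omits the power set axiom but includes collection and the well-ordering principle. Note that $j(V_\kappa)$ is a rank initial segment of $N$ satisfying $\ZFC$.

\begin{lemma}\label{lift}
Let $j:M\to N$ be an embedding in $V$ with $f,\P\in M$, and let $\delta$ be a cardinal with $\theta\leq\delta\leq j(f)(\kappa)$. Let $\mu$ be $\theta$ or $(\theta^+)^N$, and assume $[\mu]^{<\kappa}\subseteq N$. Suppose that in $N[G]$ the poset $\B$ is $\kappa$-strategically closed, has rank at most $\delta$, and leaves no weakly compact cardinal in $(\theta,\delta]$. Let $B\subseteq\B$ be $V[G][g]$-generic, and put
\[
N'=N[G][g\restr\mu][T][B].
\]
Then $N'$ has a $\delta^+$-strategically closed poset $\R$ such that the following hold whenever $\alpha\leq\mu$, $\P*\Add(\kappa,\alpha)\in M$ and $j\restr\alpha\in N$.
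\begin{enumerate}
\item The poset $\R_\alpha=\R*\Add(j(\kappa),j(\alpha))$ is $\delta^+$-strategically closed in $N'$. It has a condition $(1,m_\alpha)$, where $m_\alpha$ has domain $j[\alpha]\times\kappa$ and $m_\alpha(j(\xi),\zeta)=g(\xi,\zeta)$.
\item If $H\subseteq\R_\alpha$ is $N'$-generic and contains $(1,m_\alpha)$, then $j$ lifts to $j:M[G][g\restr\alpha]\to N'[H]$.
\end{enumerate}
\end{lemma}

The factor $\B$ is needed only for unfoldability. When $\delta=\theta$ we take it to be trivial.

\begin{proof}
The iteration $j(\P)$ begins with $\P$, and $\kappa$ is one of its stages. Since $\P$ is $\kappa$-c.c.\ and $N$ includes $V_\kappa$ and $[\mu]^{<\kappa}$, the models $N[G]$ and $V[G]$ have the same $\Add(\kappa,\mu)$ and the same $\K_\kappa$. By lemma \ref{tree}(2), the filter $(g\restr\mu)\times T\times B$ is $N[G]$-generic for the $\kappa$-strategically closed poset
\[
\A=\Add(\kappa,\mu)\times\K_\kappa\times\B.
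\]
Over $N[G]$, this poset leaves no weakly compact cardinal in $[\kappa,\delta]$. For $\kappa$ itself, force with $\K_\kappa$ last and use lemma \ref{tree}(3). For $(\kappa,\theta]$, note that $2^\kappa\geq\theta$ in the extension. For $(\theta,\delta]$, force with $\B$ first, and note that the other two factors are small relative to any inaccessible above $\theta$.

Following $\A$ by $\Add(\delta^+,j(f)(\kappa))$ adds no further subsets of $\delta$ and leaves no inaccessible in $(\delta,j(f)(\kappa)]$. So this two-step forcing is allowed at stage $\kappa$ of $j(\P)$, and we choose it in the lottery. Let $\R\in N'$ be what then remains of $j(\P)$, namely $\Add(\delta^+,j(f)(\kappa))$ followed by the stages after $\kappa$. Those stages lie above $j(f)(\kappa)\geq\delta$, so $\R$ and $\R_\alpha$ are $\delta^+$-strategically closed in $N'$.

The function $m_\alpha$ is defined from $j\restr\alpha$ and $g\restr\alpha$, so it belongs to $N'$, where it has size at most $\mu<j(\kappa)$. This proves (1). Given $H$ as in (2), the filters we have chosen combine to an $N$-generic filter on $j(\P*\Add(\kappa,\alpha))$. Every $p\in G$ has bounded support, so $j(p)$ is $p$ followed by trivial conditions. Every condition $q$ in the filter of $g\restr\alpha$ has size less than $\kappa$, so $j(q)=j[q]\subseteq m_\alpha$. Thus the combined filter contains the image of $G*(g\restr\alpha)$, and $j$ lifts.
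\end{proof}

\section{The least weakly compact cardinal can be unfoldable}\label{sec.unf}

We begin with unfoldability, a notion due to Villaveces \cite{Villaveces}. An inaccessible $\kappa$ is \emph{unfoldable} if each transitive set of size $\kappa$ containing $\kappa$ has elementary maps into transitive sets, with critical point $\kappa$, that send $\kappa$ arbitrarily high. A \emph{$\kappa$-model} is a transitive $M\models\ZFC^-$ of size $\kappa$ with $V_\kappa\in M$ and $M^{<\kappa}\subseteq M$. An inaccessible $\kappa$ is \emph{$\alpha$-strongly unfoldable} if each $\kappa$-model has an embedding $j:M\to N$ with $j(\kappa)>\alpha$ and $V_\alpha\subseteq N$. It is \emph{strongly unfoldable} if this holds for all $\alpha$.

The next lemma provides what is called a Menas function. It is known (see \cite{Johnstone}, and \cite{DH} for the form of $N$), and we include the proof for completeness.

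\begin{lemma}\label{menas.unf}
If $\kappa$ is strongly unfoldable, then there is $f_0:\kappa\to\kappa$ with the following property. For every beth fixed point $\delta>\kappa$ and every $\kappa$-model $M$ containing $f_0$, there is an embedding $j:M\to N$ with $V_\delta\subseteq N$ and $j(f_0)(\kappa)\geq\delta$, such that every element of $N$ has the form $j(h)(a)$ with $h\in M$ a function on $V_\kappa$ and $a\in V_\delta$.
\end{lemma}

\begin{proof}
Let $f_0(\gamma)$ be the least $\alpha$ such that $\gamma$ is not $\alpha$-strongly unfoldable in $V_\kappa$, or $0$ if there is none. Choose $j:M\to N$ with $V_\delta\subseteq N$ and $j(\kappa)>\delta$, making $j(\kappa)$ as small as possible. By minimality, $j(V_\kappa)$ contains no such embedding of $M$, and so $\kappa$ is not $\delta$-strongly unfoldable there. For $\alpha<\delta$, the L\"owenheim--Skolem theorem puts witnesses to $\alpha$-strong unfoldability in $V_\delta\subseteq j(V_\kappa)$. Hence $j(f_0)(\kappa)=\delta$. Finally, by the Tarski--Vaught test, the objects $j(h)(a)$ form an elementary substructure of $N$ that includes $V_\delta$ and the range of $j$. Compose $j$ with its transitive collapse.
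\end{proof}

Some forcing above $\kappa$ is needed in general, since Villaveces \cite{Villaveces} showed that the least weakly compact cardinal is not unfoldable if there is a Ramsey cardinal. In $V[G]$, let $\E$ be the Easton-support class iteration that forces with $\K_\gamma$ at each Mahlo $\gamma>\theta$. As in lemma \ref{least}, its initial segment through any ordinal $\rho$ leaves no weakly compact cardinal in $(\theta,\rho]$.

Take $E\subseteq\E$ so that $g\times E$ is $V[G]$-generic. The first stage of $\E$, if any, is an inaccessible above $\theta$. So $\E$ adds no new nice $\Add(\kappa,\theta^{++})$-names for $\theta^{++}$-sequences of ordinals, and $V[G][g][E]$ has the same $\theta^{++}$-sequences of ordinals as $V[G][g]$.

\begin{theorem}\label{unf}
If $\kappa$ is strongly unfoldable and $f\geq f_0$ pointwise, then $\kappa$ is unfoldable in $V[G][g][E]$.
\end{theorem}

We shall meet the dense sets in $\kappa$ groups. This technique comes from Woodin's work on strong cardinals, and Hamkins \cite{HamkinsGCH} adapted it to unfoldable cardinals.

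\begin{proof}
In $V[G][g][E]$, let $X$ be a transitive set of size $\kappa$ with $\kappa\in X$, and let $\rho>\theta$ be an ordinal. Code $X$ by a subset of $\kappa$. This code lies in $V[G][g]$, and after permuting coordinates we may assume that it has a $\P*\Add(\kappa,\kappa)$-name of hereditary size $\kappa$. In $V$, choose a $\kappa$-model $M$ containing this name and this poset, as well as $\P$, $f$ and $f_0$. Then $X\in M[G][g\restr\kappa]$.

Let $\delta$ be the least beth fixed point above $\rho$, and take $j:M\to N$ from lemma \ref{menas.unf}. Let $\B$ and $B$ be the initial segments of $\E$ and $E$ through $\rho$. Since $V_\delta\subseteq N$, the model $N[G]$ computes $\B$ correctly and sees that there is no inaccessible in $(\rho,\delta]$. So lemma \ref{lift} applies with $\mu=\theta$ and $\alpha=\kappa$. We shall construct the filter $H$ that it calls for.

For each function $h\in M$ on $V_\kappa$, let $D_h$ be the intersection of those dense open subsets of $\R_\kappa$ in $N'$ that have a name of the form $j(h)(a)$ with $a\in V_\delta$. This intersection is formed in $N'$ from at most $|V_\delta|=\delta$ sets, so $D_h$ is dense. Every dense open subset of $\R_\kappa$ in $N'$ includes some $D_h$.

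Enumerate these functions in $V$ as $\langle h_\beta\mid\beta<\kappa\rangle$. Fix in $N'$ a strategy for $\R_\kappa$ and a well-ordering of $\R_\kappa$. Let the first player follow the strategy, and let the second player choose in round $\beta$ the least legal move that lies in $D_{h_\beta}$ and below $(1,m_\kappa)$. For each $\beta<\kappa$ we have
\[
\langle j(h_\xi)\mid\xi<\beta\rangle=j(\langle h_\xi\mid\xi<\beta\rangle)\in N,
\]
so the first $\beta$ rounds can be carried out inside $N'$, and the strategy supplies the next move. The play therefore lasts $\kappa$ rounds, and it generates an $N'$-generic filter $H\in V[G][g][E]$.

By lemma \ref{lift}, the embedding lifts to $M[G][g\restr\kappa]$. Its restriction to $X$ is an elementary map from $X$ to the transitive set $j(X)$, with critical point $\kappa$ and $j(\kappa)>\rho$.
\end{proof}

\section{The least weakly compact cardinal can be weakly measurable and nearly $\theta$-supercompact}\label{sec.sc}

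The remaining notions are due to Schanker \cite{SchankerWM,SchankerThesis,SchankerPNS}. A cardinal $\kappa$ is \emph{nearly $\theta$-supercompact} if each subset of $\theta$ belongs to the domain of an embedding $j:M\to N$ with $\theta\in M$, $j(\kappa)>\theta$ and $j[\theta]\in N$. We use Schanker's filter characterization \cite{SchankerThesis,SchankerPNS}. When $\theta^{<\kappa}=\theta$ and $\mu$ is $\theta$ or $\theta^+$, the cardinal $\kappa$ is \emph{$\mu$-nearly $\theta$-supercompact} if and only if the following holds.
\begin{itemize}
\item[$(*)_\mu$] Given $\mu$ subsets of $P_\kappa\theta$ and $\mu$ functions from $P_\kappa\theta$ to $\theta$, there is a $\kappa$-complete fine filter on $P_\kappa\theta$ that measures each given set, and such that each given function that is regressive on a set in the filter is constant on a set in the filter.
\end{itemize}
The case $\mu=\theta$ is equivalent to near $\theta$-supercompactness.

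An inaccessible $\kappa$ is \emph{weakly measurable} if any $\kappa^+$ subsets of $\kappa$ are all measured by some nonprincipal $\kappa$-complete filter. This follows from $(*)_\mu$ whenever $\mu\geq\kappa^+$: measure the preimages of the sets under $\sigma\mapsto\sup(\sigma\cap\kappa)$, and project the filter along this map.

Again we need Menas functions.

\begin{lemma}\label{menas.sc}\leavevmode
\begin{enumerate}
\item \textup{(Schanker \cite{SchankerThesis,SchankerPNS})} If $\kappa$ is nearly $\theta$-supercompact, then there is $f_1:\kappa\to\kappa$ such that for each $A\subseteq\theta$ there is an embedding $j:M\to N$ with $A,\theta,f_1\in M$, $j[\theta]\in N$ and $j(f_1)(\kappa)>\theta$.
\item If $\kappa$ is $\theta$-supercompact, then there are $f_2:\kappa\to\kappa$ and an embedding $j:V\to N$ with $N^\theta\subseteq N$ and $j(f_2)(\kappa)>\theta$.
\end{enumerate}
\end{lemma}

\begin{proof}
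We quote (1), as \cite{CGHS} does, and recall the standard proof of (2). Let $f_2(\gamma)=2^{(\lambda^{<\gamma})}$, where $\lambda\geq\gamma$ is least such that $\gamma$ is not $\lambda$-supercompact in $V_\kappa$, and let $f_2(\gamma)=0$ if there is no such $\lambda$. Among the ultrapowers $j:V\to N$ by normal fine measures on $P_\kappa\theta$, choose one with $j(\kappa)$ least. Such a measure in $N$ would also be one in $V$, and its ultrapower would send $\kappa$ below $j(\kappa)$, which is inaccessible in $N$. So there is a least $\lambda$ such that $\kappa$ is not $\lambda$-supercompact in $N$, and $\lambda\leq\theta$. If $2^{(\lambda^{<\kappa})}\leq\theta$ held in $N$, then the measure on $P_\kappa\lambda$ derived from $j$ would have size at most $\theta$ and hence belong to $N$, a contradiction.
\end{proof}

\begin{theorem}\label{sc}\leavevmode
\begin{enumerate}
\item If $\kappa$ is nearly $\theta$-supercompact and $f\geq f_1$ pointwise, then $(*)_\theta$ holds in $V[G][g]$.
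\item If $\kappa$ is $\theta$-supercompact and $f\geq f_2$ pointwise, then $(*)_{\theta^+}$ holds in $V[G][g]$.
\end{enumerate}
\end{theorem}

Here we need not construct a generic filter. In the manner of Silver's master condition argument, we only decide one ordinal for each given function. In case (2) the master conditions increase along the way, as they do in \cite[theorem 5]{CGHS}.

\begin{proof}
Let $\mu=\theta$ in case (1) and $\mu=\theta^+$ in case (2). In $V[G][g]$, let $\langle F_\beta\mid\beta<\mu\rangle$ list the given functions, the characteristic functions of the given sets, and all constant functions from $P_\kappa\theta$ to $\theta$. The set $P_\kappa\theta$ of this model lies in $V[G]$ and has size $\theta$ there. By the chain condition, we may fix in $V$ a sequence of names $\dot F_\beta$ for these functions, each involving at most $\theta$ coordinates of $g$. After permuting coordinates, we may assume that they are $\P*\Add(\kappa,\mu)$-names, each of hereditary size at most $\theta$.

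Take $j:M\to N$ from lemma \ref{menas.sc}. In case (1), choose $A$ to code $f$, $\P$, $\P*\Add(\kappa,\theta)$ and the sequence of names. Since $j\restr\theta\in N$, every subset of $\theta$ in $M$ is in $N$, and so $[\mu]^{<\kappa}\subseteq N$. In case (2), we have $M=V$, and $[\mu]^{<\kappa}\subseteq N$ by closure. Apply lemma \ref{lift} with $\delta=\theta$ and $\B$ trivial. If $\alpha$ is as in that lemma and $\dot F_\beta$ involves only coordinates below $\alpha$, then $j(\dot F_\beta)$ yields an $\R_\alpha$-name $\dot v_\beta\in N'$ for the ordinal $j(F_\beta)(j[\theta])$. We now find conditions below the master conditions that decide these ordinals.

In case (1), the sequence $\langle\dot v_\beta\mid\beta<\theta\rangle$ is in $N'$, because it is obtained from $j(\langle\dot F_\beta\mid\beta<\theta\rangle)$ and $j\restr\theta$. Since $\R_\theta$ is $\theta^+$-strategically closed in $N'$, one condition below $(1,m_\theta)$ decides every $\dot v_\beta$.

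In case (2), choose increasing ordinals $\alpha_\beta<\theta^+$ such that $\dot F_\beta$ involves only coordinates below $\alpha_\beta$. Work in $V[G][g\restr\theta^+][T]$. There $N'$ is closed under $\theta$-sequences, since $N$ is so closed in $V$ and the forcing is $\kappa^+$-c.c. We construct a descending sequence of conditions $(r_\beta,\dot q_\beta)\in\R_{\alpha_\beta}$, for $\beta<\theta^+$, such that $(r_\beta,\dot q_\beta)$ lies below $(1,m_{\alpha_\beta})$ and decides $\dot v_\beta$. The $r_\beta$ will be the second player's moves against a fixed strategy for $\R$ in $N'$.

At step $\beta$, the sequence so far is in $N'$, so the strategy provides a lower bound $r$ of the earlier $r_\xi$. Let $\dot q$ name the union of $m_{\alpha_\beta}$ and the earlier $\dot q_\xi$. As forced by $r$, each $\dot q_\xi$ has domain contained in $j(\alpha_\xi)\times j(\kappa)$ and extends $m_{\alpha_\xi}$, which is the restriction of $m_{\alpha_\beta}$ to that set. So $r$ forces that $\dot q$ is a condition. Strengthen $(r,\dot q)$ within $\R_{\alpha_\beta}$ to a condition $(r_\beta,\dot q_\beta)$ deciding $\dot v_\beta$. This completes the construction.

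In either case, let $v_\beta$ be the value decided for $\dot v_\beta$, and define in $V[G][g]$
\[
X_\beta=
\begin{cases}
\{\sigma\in P_\kappa\theta\mid F_\beta(\sigma)=\xi\text{ and }\xi\in\sigma\}&\text{if $v_\beta=j(\xi)$ with $\xi<\theta$},\\
\{\sigma\in P_\kappa\theta\mid F_\beta(\sigma)\notin\sigma\}&\text{if $v_\beta\notin j[\theta]$}.
\end{cases}
\]
We claim that $\bigcap_{\beta\in I}X_\beta$ is nonempty whenever $I\subseteq\mu$ has size less than $\kappa$. One of our conditions, in some $\R_\alpha$ and below $(1,m_\alpha)$, forces $\dot v_\beta=v_\beta$ for all $\beta\in I$. Force below it over $V[G][g]$, and lift $j$ to $M[G][g\restr\alpha]$ by lemma \ref{lift}. By the definition of $X_\beta$, we have $j[\theta]\in j(X_\beta)$ for every $\beta\in I$. The model $M[G][g\restr\alpha]$ is closed under ${<}\kappa$-sequences in $V[G][g]$, since $\P$ is $\kappa$-c.c.\ and the Cohen forcing is ${<}\kappa$-closed. It therefore contains $\langle X_\beta\mid\beta\in I\rangle$, and
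\[
j[\theta]\in\bigcap_{\beta\in I}j(X_\beta)=j\Bigl(\bigcap_{\beta\in I}X_\beta\Bigr).
\]
The claim follows by elementarity.

Thus the $X_\beta$ generate a proper $\kappa$-complete filter in $V[G][g]$. It is fine because the constant functions were listed, and it measures the given sets because their characteristic functions were listed. If $F_\beta$ is regressive on a set in the filter, then $X_\beta$ must be of the first kind, and so $F_\beta$ is constant on $X_\beta$.
\end{proof}

Since the same iteration was used throughout, the cases combine at once.

\begin{proof}[Proof of main theorem \ref{main}]
Each of the hypotheses implies that $\kappa$ is Mahlo. Let $f$ be the pointwise maximum of the identity and those of $f_0,f_1,f_2$ that the hypotheses provide. Use $V[G][g][E]$ if (a) is assumed, and $V[G][g]$ otherwise.

In $V[G][g]$, the cardinal $\kappa$ is inaccessible, and all larger cardinals are preserved by the $\kappa^+$-c.c. By lemma \ref{least}, no smaller cardinal is weakly compact, and theorem \ref{sc} gives the conclusions for (b) and (c). Since $E$ adds no $\theta^{++}$-sequences of ordinals, it preserves these conclusions, the absence of weakly compact cardinals below $\kappa$, and all cardinals up to $\theta^{++}$. Theorem \ref{unf} gives the conclusion for (a). Each of the conclusions implies that $\kappa$ is weakly compact, and so it is the least weakly compact cardinal.
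\end{proof}

\end{document}
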